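# A short proof of Hedden's cabling theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden expressed the knot Floer homology of a highly twisted cable, in its top Alexander gradings, in terms of the knot filtration of the companion. We give a short proof, over ℤ and with absolute gradings. We place p+1 basepoints along the cable in one Heegaard diagram and show that all the resulting Alexander gradings are explicit monotone functions of a single integer. The theorem then follows from short exact sequences, and no holomorphic disk has to be found or counted. The proof applies to every (p,q)-cable and gives an explicit range of validity.

## 1. Introduction

Let $K\subset S^3$ be a knot and let $K_{p,q}$ be its $(p,q)$-cable, where $p\ge2$ is the longitudinal winding number and $\gcd(p,q)=1$. Write $\mathcal F(K,j)\subset\widehat{CF}(S^3)$ for the knot filtration. Let $d=\deg\widehat{HFK}(K)$ be the largest integer with $\widehat{HFK}(K,d)\neq0$. Coefficients are in $\mathbb Z$. Put
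$$h=\frac{(p-1)(q-1)}2 .$$

**Theorem 1.** *Let $q>0$ and $G=pd+h$. Then $\deg\widehat{HFK}(K_{p,q})=G$, and for every $i>G-q$,*
$$
\widehat{HFK}_*(K_{p,q},i)\cong
\begin{cases}
H_{*+2(k-d)}(\mathcal F(K,k-d)) & \text{if } i=G-pk,\\
H_{*+2(k-d)+1}(\mathcal F(K,k-d)) & \text{if } i=G-pk-1,\\
0&\text{otherwise.}
\end{cases}
$$

This contains both main theorems of Hedden's paper [H1].

* For $q=pn+1$ it is [H1, Theorem 1.2]. That theorem assumes that $n$ is sufficiently large and that $i>G-p(n-c')-1$, where $c'>0$ depends on a projection of $K$. Here any $n\ge0$ is allowed, and $c'=0$.
* For $(p,q)=(2,2n+1)$ we have $G-q=2d-n-1$. So the formula holds for all $i\ge0$ as soon as $n\ge2d$. This is [H1, Theorem 1.1], with the bound suggested in the final remark of that paper.

The version for negative cables, [H1, Theorem 3.8], is recovered in Section 5.

### Previous work

Hedden's proof winds a meridian along a highly twisted longitude. It separates the generators in the winding region from all others by estimates valid for large $n$. It then cancels generators, using holomorphic bigons found in torus knot diagrams and an area filtration. Finally it fixes the Alexander grading by the satellite formula for the Alexander polynomial. The sequel [H2] uses the same diagram and estimates.

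Later methods compute more, using substantially more theory. Bordered Floer homology [LOT] was applied to cables by Petkova [P] and Hom [Ho]. The most concise general answer is the immersed curve formula of Hanselman and Watson [HW], reproved and extended by Chen and Hanselman [CH]. It rests on the bordered pairing theorem and the description of bordered invariants by curves. Chen, Zemke and Zhou [CZZ] compute the knot Floer complex of a cable from the link surgery formula, and Zhang [Z] treats cable links similarly. These works use coefficients in $\mathbb F_2$. Cheng, Hedden and Sarkar [CHS] obtain the top group for every $q$, also over $\mathbb F_2$, by combining Hedden's theorem with a theorem on Murasugi sums.

### What is new

The main contribution is the proof, which occupies Sections 3 and 4. From Floer theory it uses only the definition, invariance, symmetry and Euler characteristic of knot Floer homology. It needs no pairing theorem, surgery formula or genus bound. Compared with [H1], it needs no model computation for torus knots, no list of generators, no large-$n$ estimate, no explicit holomorphic disk or area filtration, and no satellite formula for the Alexander polynomial.

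Two ingredients have precedents. Using one diagram with an extra basepoint for both the companion and the cable is Hedden's idea [H1, Lemma 3.1]. The pattern in Lemma 2, with $p$ copies of $K$ staggered by $q$ and an overall shift $h$, also appears in [HW]. Here we obtain that pattern from elementary intersection numbers, and show that it alone forces the theorem.

Over $\mathbb F_2$, the general formulas above already determine the groups in Theorem 1. Over $\mathbb Z$, I know of no earlier proof for general $q$ or with this explicit range.

## 2. Standard facts

The following facts are from the foundational papers [OS1, OS2, OS3, R].

Let $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a genus $g$ Heegaard diagram of $S^3$, with $\Sigma=\partial U_\alpha=-\partial U_\beta$. Any two generators $\mathbf x,\mathbf y\in\mathbb T_\alpha\cap\mathbb T_\beta$ are joined by a domain $\phi\in\pi_2(\mathbf x,\mathbf y)$. Its boundary runs from $\mathbf x$ to $\mathbf y$ along $\boldsymbol\alpha$, and from $\mathbf y$ to $\mathbf x$ along $\boldsymbol\beta$. Admissibility is automatic for $S^3$. We use the same generic almost complex data and the same coherent orientations for all basepoints.

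**(F1)** A basepoint $w$ gives a complex $\widehat{CF}(w)$, whose differential counts index one disks with $n_w=0$. Its grading $\mathrm{gr}_w$ is normalized so that its homology is $\mathbb Z$ in degree $0$. Up to one overall sign, $\epsilon(\mathbf x)=(-1)^{\mathrm{gr}_w(\mathbf x)}$ is the local intersection sign of $\mathbb T_\alpha$ and $\mathbb T_\beta$ at $\mathbf x$. Equivalently, it is the sign with which $\mathbf x$ occurs in the expansion of $\det(\alpha_i\cdot\beta_j)$.

**(F2)** Two basepoints $w,z$ determine a knot $L$. Join them by an arc missing $\boldsymbol\alpha$, pushed into $U_\alpha$, and by an arc missing $\boldsymbol\beta$, pushed into $U_\beta$. The integer-valued Alexander grading satisfies
$$A_{w,z}(\mathbf x)-A_{w,z}(\mathbf y)=n_z(\phi)-n_w(\phi),\qquad 2A_{w,z}=\mathrm{gr}_w-\mathrm{gr}_z .$$
The second identity is the chain-level form of the symmetry $\widehat{HFK}_m(L,s)\cong\widehat{HFK}_{m-2s}(L,-s)$.

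The generators with $A_{w,z}\le j$ span the subcomplex $\mathcal F(L,j)$ of $\widehat{CF}(w)$, and $\widehat{HFK}(L,j)$ is the homology of $\mathcal F(L,j)/\mathcal F(L,j-1)$. The graded, filtered homotopy type depends neither on the diagram nor on the orientation of $L$ [OS3, Section 3].

**(F3)** The graded Euler characteristic of $\widehat{HFK}(L)$ is the symmetrized Alexander polynomial $\Delta_L$. Since $\Delta_L(1)=1$ and $\Delta_L'(1)=0$,
$$\sum_{\mathbf x}\epsilon(\mathbf x)=1,\qquad \sum_{\mathbf x}\epsilon(\mathbf x)A_{w,z}(\mathbf x)=0 .$$

By (F2), $\epsilon$ does not depend on the basepoint, $A_{z,w}=-A_{w,z}$, and $A_{w,z}+A_{z,z'}=A_{w,z'}$. By symmetry, $\widehat{HFK}(K,j)=0$ for $j<-d$. Hence
$$\mathcal F(K,j)\text{ is acyclic for }j<-d,\qquad H_*(\mathcal F(K,-d))\cong\widehat{HFK}_*(K,-d)\ne0. \tag{1}$$

## 3. The diagram and its gradings

In this section $q$ may have either sign.

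Let $V$ be a tubular neighborhood of $K$. Give $T=\partial V$ coordinates $(\ell,m)\in\mathbb R^2/\mathbb Z^2$ in which the horizontal circles are Seifert longitudes and $\mu=\{\ell=0\}$, oriented upward, is a positive meridian. The cable is the straight closed curve
$$\gamma(\ell)=(\ell,\,q\ell/p),\qquad \ell\in\mathbb R/p\mathbb Z .$$
It crosses $\mu$ at the points $\gamma(r)$, of height $rq/p$, for $r=0,\dots,p-1$. Put
$$z_0=\gamma(-\tfrac13),\qquad z_r=\gamma(r-\tfrac23)\quad(1\le r\le p),\qquad a=\gamma\big([-\tfrac13,\,p-\tfrac23]\big).$$
The embedded arc $a$ passes through $z_0,\dots,z_p$ in order. Between $z_r$ and $z_{r+1}$ it crosses $\mu$ exactly once, at $\gamma(r)$.

Add a system of tunnels to $V$, with feet away from $\gamma\cup\mu$, to obtain a handlebody $U_\beta$ whose complement is a handlebody $U_\alpha$. Let $\beta_1,\dots,\beta_{g-1}$ be the belt circles of the tunnels, and let $\beta_g=\mu$. Choose any system of curves $\boldsymbol\alpha$ for $U_\alpha$ that is transverse to $\boldsymbol\beta$ and **misses the arc $a$**. This is possible because an isotopy of $\Sigma=\partial U_\alpha$ shrinks $a$ into a small disk.

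In this diagram:

* The pair $(z_0,z_p)$ represents $K_{p,q}$. Indeed, $a$ misses $\boldsymbol\alpha$ and the rest of $\gamma$ misses $\boldsymbol\beta$.
* Each pair $(z_r,z_{r+1})$ represents $K$. Indeed, the subarc of $a$ between these points can be completed to a simple closed curve in $T$ by an arc missing $\mu$ and the feet. That curve crosses $\mu$ once, so it is isotopic to the core of $V$.

Write $A_r=A_{z_r,z_{r+1}}$ for $0\le r<p$.

**Lemma 2.** *There is an integer-valued function $u$ on the generators such that*
$$A_r=\Big\lfloor\frac{u+rq}{p}\Big\rfloor\quad(0\le r<p),\qquad A_{z_0,z_p}=u+h .$$

*Proof.* **Relative gradings.** Every generator has exactly one point on $\mu$. Fix a generator $\mathbf y$ and a lift $\theta(\mathbf y)\in\mathbb R$ of the height of this point. For each generator $\mathbf x$ choose $\phi\in\pi_2(\mathbf x,\mathbf y)$. As a 1-chain, the part of $\partial\phi$ on $\mu$ is the image of an oriented segment of $\mathbb R$. The segment runs from $\theta(\mathbf y)$ to a lift $\theta(\mathbf x)$ of the height of the point of $\mathbf x$ on $\mu$.

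Since $\Sigma=-\partial U_\beta$, the coordinates $(\ell,m)$ are positively oriented on $\Sigma$. So $a$ crosses $\mu$ from left to right. Between $z_r$ and $z_{r+1}$ it crosses no other curve of the diagram. Computing the multiplicity of $\partial\phi$ at $\gamma(r)$ in two ways gives
$$n_{z_r}(\phi)-n_{z_{r+1}}(\phi)=\lfloor rq/p-\theta(\mathbf y)\rfloor-\lfloor rq/p-\theta(\mathbf x)\rfloor .$$
The left side is $A_r(\mathbf y)-A_r(\mathbf x)$. Hence there are integers $c_r$ with
$$A_r=\lfloor rq/p-\theta\rfloor+c_r .$$

**The constants agree.** Let $J$ be the image in $\mu$ of the oriented segment from $0$ to $rq/p$. Its multiplicity at the point of $\mathbf x$ on $\mu$ is
$$J(\mathbf x)=\lfloor rq/p-\theta(\mathbf x)\rfloor-\lfloor-\theta(\mathbf x)\rfloor=A_r(\mathbf x)-A_0(\mathbf x)+c_0-c_r .$$
For a 1-chain $\eta$ in $\Sigma$, let $v(\eta)=(\alpha_i\cdot\eta)_i\in\mathbb Z^g$. By (F3), and then by (F1) and expansion of the determinant,
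$$c_0-c_r=\sum_{\mathbf x}\epsilon(\mathbf x)J(\mathbf x)=\pm\det\big(v(\beta_1),\dots,v(\beta_{g-1}),v(J)\big).$$

The exterior $X$ of $K$ is $U_\alpha$ with 2-handles attached along $\beta_1,\dots,\beta_{g-1}$. Thus $v$ identifies $H_1(X)$ with $\mathbb Z^g/\langle v(\beta_1),\dots,v(\beta_{g-1})\rangle$. The loop $\gamma([0,r])-J$ is homotopic in $T$ to $r$ times the Seifert longitude, so it vanishes in $H_1(X)$. Since $\gamma([0,r])\subset a$ misses $\boldsymbol\alpha$, it follows that $v(J)$ is a linear combination of $v(\beta_1),\dots,v(\beta_{g-1})$. The determinant is therefore zero, and $c_r=c_0$.

**Conclusion.** Put $u=\lfloor p(c_0-\theta)\rfloor$. Then $A_r=\lfloor(u+rq)/p\rfloor$. The numbers $u+rq$, for $0\le r<p$, represent every residue modulo $p$ once. So
$$A_{z_0,z_p}=\sum_{r=0}^{p-1}A_r=\sum_{r=0}^{p-1}\frac{u+rq}{p}-\frac{p-1}{2}=u+h. \qquad\blacksquare$$

## 4. Proof of Theorem 1

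The rest of the proof is algebra. Write $C^r=\widehat{CF}(z_r)$ for $0\le r\le p$. These complexes all have the same generators.

The *color* of an integer $t$ is the unique $j\in\{0,\dots,p-1\}$ with $p\mid t+jq$. By Lemma 2, when $u$ passes from $t-1$ to $t$, the grading $A_j$ increases by one and the other $A_r$ do not change. Color $0$ means $p\mid t$.

**Lemma 3.** *Let $t$ have color $j$. If $j<r$, the generators with $u\ge t$ span a subcomplex of $C^r$. If $j\ge r$, the generators with $u<t$ span a subcomplex of $C^r$.*

*Proof.* The complex $C^r$ is filtered by each of
$$A_{z_r,z_0}=-(A_0+\dots+A_{r-1}),\qquad A_{z_r,z_p}=A_r+\dots+A_{p-1}.$$
The first is a nonincreasing function of $u$. If $j<r$ it drops between $t-1$ and $t$, so $\{u\ge t\}$ is one of its sublevel sets. The second is nondecreasing. If $j\ge r$ it rises between $t-1$ and $t$, so $\{u<t\}$ is one of its sublevel sets. ∎

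For an interval $I$ of integers, let $C^rI$ be the span of the generators with $u\in I$, with the grading of $C^r$ and those terms of its differential that join two such generators. By Lemma 3, $C^rI$ arises from $C^r$ by passing at most twice to a subcomplex or quotient, so it is a complex.

Cutting $I$ into two intervals gives a short exact sequence with middle term $C^rI$, and Lemma 3 says which piece is the subcomplex. In either case, if two of the three complexes are acyclic, then so is the third.

We make two observations, for $0\le r<p$.

**(a)** *If $t+rq=ps$, then $C^{r+1}[t,\infty)=\mathcal F(K,-s)$ as graded complexes.*

Indeed, $u\ge t$ means $A_r\ge s$, that is, $A_{z_{r+1},z_r}\le-s$. The pair $(z_{r+1},z_r)$ represents $K$.

**(b)** *If $A_r$ has a constant value $s$ for $u\in I$, then $C^rI=C^{r+1}I$, with gradings related by $\mathrm{gr}_{z_r}=\mathrm{gr}_{z_{r+1}}+2s$.*

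Indeed, by (F2) every domain between two such generators has $n_{z_r}=n_{z_{r+1}}$. So the two differentials count the same disks.

Now assume $q>0$.

**Lemma 4.** *If $t$ has color at least $r$ and $t+rq>pd$, then $C^r[t,\infty)$ is acyclic.*

*Proof.* We use downward induction on $r$. The case $r=p$ is vacuous. Let $r<p$, and let $S$ be the set of integers $t$ satisfying the hypotheses.

First, $C^{r+1}[t,\infty)$ is acyclic for every $t\in S$. If $t$ has color $r$, this follows from (a) and (1). If $t$ has larger color, it follows from the inductive hypothesis, since $t+(r+1)q>pd$.

Hence $C^{r+1}[t,t')$ is acyclic for consecutive elements $t<t'$ of $S$. No integer strictly between $t$ and $t'$ has color $r$, so $A_r$ is constant on $[t,t')$. By (b), $C^r[t,t')$ is acyclic too.

The set $S$ is unbounded above and there are finitely many generators. So for $t\in S$, the complex $C^r[t,\infty)$ is built from finitely many of these acyclic pieces by short exact sequences. ∎

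*Proof of Theorem 1.* Put $Q_t=C^1[t,\infty)$ and $E_t=C^1[t,t+1)$. By Lemma 2, the complex $C^0[t,t+1)$ computes $\widehat{HFK}(K_{p,q},h+t)$. So (b) gives
$$\widehat{HFK}_*(K_{p,q},h+t)\cong H_{*-2\lfloor t/p\rfloor}(E_t). \tag{2}$$

By (a), $Q_{ps}=\mathcal F(K,-s)$. By Lemma 4 with $r=1$, the complex $Q_t$ is acyclic whenever $p\nmid t$ and $t>pd-q$. Lemma 3 gives exact sequences
$$
\begin{aligned}
0\to Q_{t+1}\to Q_t\to E_t\to0&\qquad\text{if }p\mid t+1,\\
0\to E_t\to Q_t\to Q_{t+1}\to0&\qquad\text{if }p\nmid t+1.
\end{aligned}
$$

Let $i=h+t>G-q$, so that $t>pd-q$. There are three cases.

* If $t=ps$, then $Q_{t+1}$ is acyclic and $H_*(E_t)\cong H_*(Q_{ps})$. By (2),
$$\widehat{HFK}_*(K_{p,q},i)\cong H_{*-2s}(\mathcal F(K,-s)).$$
* If $t=ps-1$, then $Q_t$ is acyclic and $H_*(E_t)\cong H_{*-1}(Q_{ps})$. Here $\lfloor t/p\rfloor=s-1$, so by (2),
$$\widehat{HFK}_*(K_{p,q},i)\cong H_{*-2s+1}(\mathcal F(K,-s)).$$
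* Otherwise $Q_t$ and $Q_{t+1}$ are both acyclic, and $\widehat{HFK}(K_{p,q},i)=0$.

Setting $s=d-k$ gives the stated formula. By (1), these groups vanish for $i>G$ and are nonzero for $i=G$. So the degree is $G$. ∎

## 5. Complements

Lemmas 2 and 3, observations (a) and (b), and equation (2) hold for either sign of $q$.

### Negative cables

**Theorem 5.** *Let $q<0$ and $G=pd+(p-1)(|q|-1)/2$. Then $\deg\widehat{HFK}(K_{p,q})=G$, and for every $i<-G+|q|$,*
$$
\widehat{HFK}_*(K_{p,q},i)\cong
\begin{cases}
H_{*+2(d-k)}\big(\widehat{CF}(S^3)/\mathcal F(K,d-k-1)\big)&\text{if } i=-G+pk,\\
H_{*+2(d-k)-1}\big(\widehat{CF}(S^3)/\mathcal F(K,d-k-1)\big)&\text{if } i=-G+pk+1,\\
0&\text{otherwise.}
\end{cases}
$$

*Proof.* If $t+rq=ps$, then (a) gives $C^{r+1}(-\infty,t)=\widehat{CF}(S^3)/\mathcal F(K,-s)$. This is acyclic for $s\le-d$. Now repeat the proof of Lemma 4 with $(-\infty,t)$ in place of $[t,\infty)$, using $q<0$ in the inductive step. It shows that $C^r(-\infty,t)$ is acyclic whenever $t$ has color at least $r$ and $t+rq<p(1-d)$.

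Put $R_t=C^1(-\infty,t)$. Since $-G=h+p(1-d)-1$, the hypothesis on $i=h+t$ reads $t+1+q<p(1-d)$. So each of $R_t$ and $R_{t+1}$ is acyclic unless its index is divisible by $p$.

By Lemma 3, $E_t$ is the kernel of the surjection $R_{t+1}\to R_t$ if $p\mid t$, and is the quotient $R_{t+1}/R_t$ otherwise. In the given range we obtain
$$H_*(E_{ps-1})\cong H_*(R_{ps}),\qquad H_*(E_{ps})\cong H_{*+1}(R_{ps}),$$
and all other $E_t$ are acyclic. Applying (2) with $s=1-d+k$ gives the formula.

The lowest nonzero group occurs at $i=-G$, where it is $\widehat{HFK}(K,d)$. The degree is therefore $G$, by symmetry. ∎

### All two-strand cables

Let $(p,q)=(2,2n+1)$ for any $n\in\mathbb Z$. By Lemma 2, inside $C^1$ the set $\{u\ge2s\}$ spans $\mathcal F(K,-s)$, using the basepoint $z_0$. The set $\{u\le2s\}$ spans $\mathcal F(K,s+n)$, using $z_2$. So for every $s$ there are exact sequences
$$0\to E_{2s}\to\mathcal F(K,-s)\oplus\mathcal F(K,s+n)\to\widehat{CF}(S^3)\to0,$$
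$$0\to\mathcal F(K,-s)\oplus\mathcal F(K,s+n-1)\to\widehat{CF}(S^3)\to E_{2s-1}\to0 .$$
Together with (2), these describe $\widehat{HFK}(K_{2,2n+1})$ in every Alexander grading.

### Sharpness

Let $K$ be the right-handed trefoil, so that $d=1$ and $\mathcal F(K,0)$ is acyclic. Take $n=1$ and $s=0$ in the second sequence above. It gives $\widehat{HFK}(K_{2,3},0)\cong\mathbb Z$, in degree $-2$. Here $i=0=G-q$, and the formula of Theorem 1 would give $0$. So neither the range $i>G-q$ nor the bound $n\ge2d$ can be improved in general.
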